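\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{On the logarithmic Liouville theorem for the steady Navier--Stokes equations in $\R^3$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chae and Wolf that a distributional solution $v$ of the steady Navier--Stokes equations in $\R^3$ vanishes if $|v|^{9/2}/\log(2+1/|v|)$ is integrable. We bound the Dirichlet integral of $v$ in terms of $\liminf_{\lambda\to0}\lambda^{1/2}\int_{\{|v|>\lambda\}}|v|^4dx$, and Tonelli's theorem shows that this number is zero. The argument is self-contained. It needs no pressure, no regularity theory, no Bogovski\u{\i} operator, no Calder\'on--Zygmund theorem and no iteration.

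\smallskip
\noindent{\bf keywords:} steady Navier--Stokes equations, Liouville type theorems, level sets
\end{abstract}

\section{Introduction}

This note concerns the steady Navier--Stokes system
$$
(NS)\qquad -\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \dv v=0\qquad\text{in }\R^3
$$
for a velocity $v:\R^3\to\R^3$ and a scalar pressure $p$. By a \emph{distributional solution} we mean a divergence-free field $v\in L^2_{\rm loc}(\R^3)$ such that
\begin{equation}\label{weak}
\int_{\R^3}\big(v\cdot\Delta\varphi+v\otimes v:\nabla\varphi\big)\,dx=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\R^3;\R^3)$. In particular, nothing is assumed about $p$.

It is not known whether a solution that tends to zero at infinity and has finite Dirichlet integral $\int_{\R^3}|\nabla v|^2dx$ must vanish. Galdi \cite[Theorem X.9.5]{Galdi} showed that it does if $v\in L^{9/2}(\R^3)$, and Chae and Wolf \cite{CW} weakened this hypothesis by a logarithm. Later, Kozono, Terasawa and Wakasugi \cite{KTW} obtained a smallness criterion in $L^{9/2,\infty}$, and Seregin and Wang \cite{SW} and Tsai \cite{Tsai} obtained criteria on annuli, among them
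\begin{equation}\label{ann}
\liminf_{R\to\infty}\frac1R\int_{\{R/2<|x|<R\}}|v|^3dx=0 .
\end{equation}
Fierro and Vergara-Hermosilla \cite{FV} recently revisited the result of \cite{CW} with other weights. For recent conditions on the vorticity see \cite{Wu,Ll}.

Our aim is a simpler proof of the principal result of \cite{CW}, Theorem 1.1 there, in its full generality.

\begin{thm}[Chae--Wolf]\label{thm1}
Let $v$ be a distributional solution to (NS) with
\begin{equation}\label{log}
\int_{\R^3}\frac{|v|^{9/2}}{\log(2+1/|v|)}\,dx<+\infty .
\end{equation}
Then $v\equiv0$.
\end{thm}

The integrand is taken to be zero where $v=0$. Since \eqref{log} implies $v\in L^{9/2}_{\rm loc}$, it makes no difference whether one starts from $v\in L^2_{\rm loc}$ or, as in \cite{CW}, from $v\in L^1_{\rm loc}$.

To state the estimate behind our proof we introduce the level-set integral
$$
J(\lambda)=\lambda^{1/2}\int_{\{|v|>\lambda\}}|v|^4\,dx,\qquad\lambda>0 .
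$$

\begin{thm}\label{thm2}
Let $v$ be a distributional solution to (NS) for which $\ell:=\liminf_{\lambda\to0}J(\lambda)$ is finite. Then $\nabla v\in L^2(\R^3)$ and, with an absolute constant $C$,
\begin{equation}\label{main}
\int_{\R^3}|\nabla v|^2dx\le C\,\ell^{2/3}.
\end{equation}
\end{thm}

\begin{rem}
The proof in \cite{CW} has two parts. The first is a local energy estimate, which uses regularity theory, $L^{3/2}$ estimates of the pressure, and a Caccioppoli inequality obtained by iteration. The second derives \eqref{ann} from \eqref{log} by means of $N$-functions, Jensen's inequality and three auxiliary lemmas. The paper \cite{FV} quotes the first part and adapts the second. The shortest route we know in the literature replaces the first part by \cite{SW} or \cite{Tsai}. Both rest on the $L^q$ theory of the Bogovski\u{\i} operator, combined with an iteration in \cite{SW} and with interior $L^q$ estimates for the Stokes system in \cite{Tsai}. They are stated for smooth and for $W^{1,2}_{\rm loc}$ solutions respectively, so a regularity step is needed as well.

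Two choices remove this machinery. First, we select a good level $\lambda$ instead of a good radius. This takes one line, and the radius is then given by a formula. Second, we measure $v$ above that level in $L^4$. Then $v\otimes v\in L^2+L^\infty$, and the identity $\|\nabla^2h\|_{L^2}=\|\Delta h\|_{L^2}$ and the decay of the Newtonian kernel take the place of the $L^q$ theory.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The localized energy method is that of \cite{Galdi}. Splitting $v$ according to its size, and exploiting the divergence of $\int dt/(t\log t)$, are ideas of \cite{CW}. Our test field is the Leray projection of the cut-off velocity. Eliminating the pressure by a projection is standard; see \cite{Wolf,Kwon} for local versions. The near/far splitting in Lemma \ref{lem1} is classical, and is dual to the local pressure expansion discussed in \cite{BT}. A rescaling that changes the viscosity, namely $R^{2/3}v(Rx)$, is used in \cite{Ll} and in the first version of \cite{Wu}.

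The closest earlier estimate is \cite[Theorem 1.1(i)]{SW}, which bounds the Dirichlet integral of a smooth solution by a multiple of the left-hand side of \eqref{ann}. For smooth solutions, \eqref{main} could also be deduced from it with the radius \eqref{radius} below. Our contribution is the direct and elementary argument, which uses none of the cited results.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm1} applies unchanged if \eqref{log} is replaced by $\int_{\R^3}|v|^{9/2}g(|v|)\,dx<+\infty$, where $g>0$ is nondecreasing on $(0,\infty)$ and $\int_0^1g(t)\,dt/t=+\infty$. This covers the weights of \cite{FV}, which satisfy $g(t)\ge c/\log\frac1t$ near $0$. It also covers smaller ones, such as $g(t)=1/(\log\frac1t\,\log\log\frac1t)$ near $0$.
\end{rem}

\section{Proof of the main theorems}

We write $B_r=\{|x|<r\}$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$. Integrals without a domain are taken over $\R^3$, and the constants implied by $\lesssim$ are absolute. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

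\subsection{Proof of Theorem \ref{thm1}}

The function $g(\lambda)=1/\log(2+1/\lambda)$ is increasing. Hence Tonelli's theorem and \eqref{log} give
$$
\int_0^\infty J(\lambda)\,\frac{g(\lambda)}{\lambda}\,d\lambda
=\int|v|^4\int_0^{|v|}\frac{g(\lambda)}{\lambda^{1/2}}\,d\lambda\,dx
\le2\int|v|^{9/2}g(|v|)\,dx<+\infty .
$$
Since $g(\lambda)/\lambda$ is not integrable near $0$, it follows that $\liminf_{\lambda\to0}J(\lambda)=0$. By Theorem \ref{thm2}, proved next, $v$ is constant, and by \eqref{log} the constant is zero. \qed

\subsection{Proof of Theorem \ref{thm2}}

We begin with the test field.

\begin{lem}\label{lem1}
For $f\in C_c^\infty(B_2;\R^3)$ there is $h\in C^\infty(\R^3)$ with $-\Delta h=\dv f$ and
\begin{equation}\label{hess}
\|\nabla^2h\|_1+\|\nabla^2h\|_2\lesssim\|f\|_1+\|\dv f\|_2 .
\end{equation}
Moreover, for $\varphi=f+\nabla h$ there are divergence-free $\varphi_n\in C_c^\infty(\R^3;\R^3)$ such that $\nabla\varphi_n\to\nabla\varphi$ and $\Delta\varphi_n\to\Delta\varphi$ in $L^1\cap L^2$.
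\end{lem}

\begin{proof}
Let $U=\frac1{4\pi|x|}*f$ and $h=\dv U$. Then $-\Delta U=f$, so $-\Delta h=\dv f$ and $\varphi=\curl\curl U$. Differentiating the kernel, we get
\begin{equation}\label{decay}
|\nabla^kU(x)|\lesssim\|f\|_1\,|x|^{-1-k}\qquad(|x|\ge3,\ 0\le k\le4).
\end{equation}
This decay justifies two integrations by parts, which give $\|\nabla^2h\|_2=\|\Delta h\|_2=\|\dv f\|_2$. The $L^1$ bound in \eqref{hess} then follows from the Cauchy--Schwarz inequality on $B_3$ and from \eqref{decay} with $k=3$ outside $B_3$.

For $n\ge3$ put $\varphi_n=\curl\curl\big(\zeta(\cdot/n)\,U\big)$. The field $\varphi-\varphi_n$ vanishes on $B_n$. Outside $B_n$, by \eqref{decay} and the Leibniz rule, its first and second derivatives are $\lesssim\|f\|_1|x|^{-4}$. Hence they tend to zero in $L^1\cap L^2$.
\end{proof}

The next lemma is the energy estimate at unit scale.

\begin{lem}\label{lem2}
Let $\kappa>0$, and let $u\in L^2_{\rm loc}(\R^3)$ be divergence-free, with
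$$
\int_{\{|u|>1\}}|u|^4dx\le1\qquad\text{and}\qquad
\int\big(u\cdot\Delta\varphi+\kappa\,u\otimes u:\nabla\varphi\big)\,dx=0
$$
for all divergence-free $\varphi\in C_c^\infty(\R^3;\R^3)$. Then $\nabla u\in L^2(B_1)$ and
$$
\int_{B_1}|\nabla u|^2dx\lesssim1+\kappa .
$$
\end{lem}

\begin{proof}
Let $\rho_\varepsilon\ge0$ be a standard radial mollifier supported in $B_\varepsilon$, $0<\varepsilon<1$, and set
$$
w=\rho_\varepsilon*u,\qquad F=\rho_\varepsilon*(u\otimes u),\qquad
a=\rho_\varepsilon*\big(|u|^2\mathbf 1_{\{|u|>1\}}\big).
$$
Then $\dv w=0$, and the first hypothesis gives
\begin{equation}\label{size}
|w|,\,|F|\le1+a,\qquad\|a\|_2\le1,\qquad
\|w\|_{L^4(B_2)}\le\|u\|_{L^4(B_3)}\lesssim1 .
\end{equation}
The second hypothesis, applied to $\rho_\varepsilon*\varphi$, reads
\begin{equation}\label{moll}
\int\big(w\cdot\Delta\varphi+\kappa\,F:\nabla\varphi\big)\,dx=0 .
\end{equation}

Apply Lemma \ref{lem1} to $f=\zeta w$, for which $\dv f=w\cdot\nabla\zeta$. By \eqref{size} we have $w,F\in L^\infty+L^2$, so \eqref{moll} passes from the fields $\varphi_n$ to their limit $\varphi=\zeta w+\nabla h$. Write
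$$
\nabla\varphi=\zeta\nabla w+G,\qquad G=w\otimes\nabla\zeta+\nabla^2h .
$$
By \eqref{size} and \eqref{hess},
\begin{equation}\label{FG}
\Big|\int F:G\,dx\Big|\le\|G\|_1+\|G\|_2\lesssim\|w\|_{L^2(B_2)}\lesssim1 .
\end{equation}
Since $\Delta h\in C_c^\infty$ and $\dv w=0$, we have $\int w\cdot\nabla\Delta h\,dx=0$. Thus $h$ drops out of the viscous term, and integration by parts gives
\begin{align*}
\int w\cdot\Delta\varphi\,dx&=\frac12\int|w|^2\Delta\zeta\,dx-\int\zeta|\nabla w|^2dx,\\
\int\zeta\,w\otimes w:\nabla w\,dx&=-\frac12\int|w|^2\,w\cdot\nabla\zeta\,dx .
\end{align*}
With $E=F-w\otimes w$, identity \eqref{moll} therefore becomes
$$
\int\zeta|\nabla w|^2dx
=\frac12\int|w|^2\big(\Delta\zeta-\kappa\,w\cdot\nabla\zeta\big)\,dx
+\kappa\int F:G\,dx+\kappa\int\zeta\,E:\nabla w\,dx .
$$
The first two terms on the right are $\lesssim1+\kappa$ by \eqref{size} and \eqref{FG}. The third is at most $\frac12\int\zeta|\nabla w|^2dx+\frac12\kappa^2\|E\|_{L^2(B_2)}^2$. Hence
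$$
\int_{B_1}|\nabla w|^2dx\lesssim1+\kappa+\kappa^2\|E\|^2_{L^2(B_2)} .
$$
Now let $\varepsilon\to0$. Since $u\in L^4_{\rm loc}$, we have $w\to u$ in $L^4(B_2)$ and $F\to u\otimes u$ in $L^2(B_2)$, so $E\to0$ in $L^2(B_2)$. The lemma follows by weak compactness and weak lower semicontinuity of the norm in $L^2(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $v\not\equiv0$. Let $\lambda\downarrow0$ along a sequence on which $0<J(\lambda)<+\infty$ and $J(\lambda)\to\ell$. Define $R=R(\lambda)$ by
\begin{equation}\label{radius}
R^3=\lambda^{-4}\int_{\{|v|>\lambda\}}|v|^4dx,\qquad\text{that is,}\qquad R=\lambda^{-3/2}J(\lambda)^{1/3}.
\end{equation}
The integral is positive and does not decrease as $\lambda$ decreases, so $R\to\infty$.

Put $u(x)=\lambda^{-1}v(Rx)$. By \eqref{radius} we have $\int_{\{|u|>1\}}|u|^4dx=1$, and by \eqref{weak} the field $u$ satisfies the equation in Lemma \ref{lem2} with $\kappa=\lambda R$. Consequently
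$$
\int_{B_R}|\nabla v|^2dx=\lambda^2R\int_{B_1}|\nabla u|^2dx
\lesssim\lambda^2R+\lambda^3R^2=\lambda^{1/2}J(\lambda)^{1/3}+J(\lambda)^{2/3}.
$$
Passing to the limit along the sequence gives \eqref{main}.
\end{proof}

\end{document}
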